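# A short computer-free proof of the bracket formula for Ottaviani's invariant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abdesselam, Ikenmeyer and Royle showed that an explicit product of nine brackets is the equation of the hypersurface of sums of seven cubes in five variables. They proved that this polynomial is nonzero by a computer summation of 38,707,200 terms. We give a short proof of their theorem by hand. The derivative of the polynomial at a sum of seven cubes splits into eight integer multiples of one determinant. Seven of the integers are equal by symmetry, and the eighth is not divisible by 7.

## 1. The theorem and its history

Let $V$ be a five-dimensional complex vector space with a volume form, written $(abcde)$. For fifteen vectors $a,b,\dots,o\in V$, called *letters*, put

$$S=(bdcae)(gafih)(jknlm)(ojkbf)(bdcgl)(mefih)(ojnch)(okndi)(glame).$$

Reordering the brackets and their entries gives

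$$S=(bcdae)(bcdgl)(fhiag)(fhiem)(aeglm)\cdot(jknlm)(ojkbf)(onjch)(okndi).\tag{1}$$

Since $S$ is cubic in each letter, there is a unique multilinear form $\Phi$ on $(\mathrm{Sym}^3V)^{15}$ with $\Phi(a^3,b^3,\dots,o^3)=S$. Define

$$P(F)=\Phi(F,\dots,F).$$

This is the polynomial $\mathscr P$ of [AIR], because the operator $\frac1{3!}F(\partial/\partial a)$ used there evaluates a cubic at $a=v$ when $F=v^3$.

Let $\Sigma\subset\mathrm{Sym}^3V\cong\mathbb C^{35}$ be the closure of the set of sums of seven cubes. It is the cone over the secant variety $\sigma_7(v_3(\mathbb P^4))$.

**Theorem** ([AIR, Theorem 2]). *The polynomial $P$ is nonzero and irreducible of degree $15$, and $\Sigma=\{P=0\}$.*

**Previous work.** That $\Sigma$ is a hypersurface goes back to Palatini and Richmond. It is one of the exceptions in the Alexander–Hirschowitz theorem; see [BO]. Ottaviani [O] proved that its equation has degree 15, and expressed the cube of the equation as a $45\times45$ determinant.

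The only earlier proof of the Theorem that I know is the one in [AIR]. It shows that $P$ vanishes on $\Sigma$ by a graph-colouring argument. It shows that $P\ne0$ by summing over 38,707,200 colourings on a computer. It then concludes by Ottaviani's theorem, or alternatively by the absence of invariants of degree 5. Nonvanishing is the real difficulty: 5,231 of the 21,282 candidate products in [AIR] give the zero polynomial.

**What is new.** We prove $P\neq 0$ by hand, using a congruence modulo 7 (§4) and a short calculation (§5). Every other step is also proved here, so neither Ottaviani's theorem nor the Alexander–Hirschowitz theorem is assumed. We do not treat the computer census of other formulas in [AIR].

The remaining steps adapt known ideas. Section 2 shortens the colouring argument of [AIR, §4] to a pigeonhole argument, of the kind used for prolongations in [LM]. Section 3 describes the classical cubic with seven double points using Gale duality (see [EP]). Section 6 uses Terracini's tangent space argument and the irreducibility argument indicated in [AIR, Remark 2].

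## 2. Vanishing on sums of seven cubes

**Lemma 1.** *$S=0$ whenever three of the letters are equal.*

*Proof.* We show that among any three letters, two share a bracket. By (1), any two letters within one of the sets

$$\{a,e,g,b,c,d,l\},\qquad\{a,e,g,f,h,i,m\},\qquad\{j,k,n,o\}\tag{2}$$

share a bracket. So a counterexample has one letter in each of $\{b,c,d,l\}$, $\{f,h,i,m\}$ and $\{j,k,n,o\}$. These letters occur $1$, $1$ and $3$ times in the last four brackets of (1), so two of them share one of those brackets. ∎

If $F$ is a sum of seven cubes, each term in the multilinear expansion of $P(F)$ assigns one of seven vectors to each of fifteen letters. Some vector is used three times. Hence **$P$ vanishes on $\Sigma$.**

## 3. The cubic singular at seven points

Choose $t=(t_1,\dots,t_7)\in\mathbb C^7$ with entries algebraically independent over $\mathbb Q$, and let $\mathbf 1=(1,\dots,1)$. We may take

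$$V=\mathbb C^7/\operatorname{span}(\mathbf 1,t),\qquad (v_1\cdots v_5)=\det(v_1,\dots,v_5,\mathbf 1,t).$$

Let $x_1,\dots,x_7\in V$ be the images of the standard basis vectors. A cubic form on $V$ is a cubic form in $y=(y_1,\dots,y_7)$ that is unchanged by adding multiples of $\mathbf 1$ or $t$ to $y$. It is singular at $x_r$ exactly when it has degree at most one in $y_r$. Column operations show that

$$J(y)=\det\big(\,y_r,\ y_rt_r,\ y_rt_r^2,\ 1,\ t_r,\ t_r^2,\ t_r^3\,\big)_{r=1,\dots,7}$$

is a cubic on $V$, and it is singular at every $x_r$. For a triple $I$ of indices, write $y_I=\prod_{r\in I}y_r$. By Laplace expansion, the coefficient of $y_I$ in $J$ is $\pm\Delta(I)\Delta(I^c)$, where $\Delta$ denotes the Vandermonde product of the corresponding $t_r$.

**Lemma 2.** *Every cubic $C$ on $V$ that is singular at $x_1,\dots,x_7$ equals $\rho J$ for some $\rho\in\mathbb C$. If the coefficients of $C$ lie in $\mathbb Z[t]$ and are homogeneous of degree $9$, then $\rho\in\mathbb Z$.*

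*Proof.* Write $C=\sum c_Iy_I$. Let $I,I'$ be disjoint triples and let $s$ be the remaining index. The vector $t-t_s\mathbf 1$ is zero in $V$, so its parts supported on $I$ and on $I'$ are opposite in $V$. Evaluating $C$ on these two parts gives

$$c_I\prod_{r\in I}(t_r-t_s)=-c_{I'}\prod_{r\in I'}(t_r-t_s).$$

Thus $c_I=0$ if and only if $c_{I'}=0$. Two triples that differ in one element are both disjoint from a third triple. So if one coefficient vanishes, all do. The space of such cubics therefore has dimension at most one, and $J$ spans it.

The coefficients $\pm\Delta(I)\Delta(I^c)$ of $J$ have degree 9 and no common factor in $\mathbb Z[t]$. Under the second hypothesis, $\rho$ therefore lies in $\mathbb Z[t]$ and has degree zero. ∎

We identify a linear functional $\mu$ on $\mathrm{Sym}^3V$ with the cubic $y\mapsto\mu(y^3)$. This cubic is singular at $x$ exactly when $\mu(x^2V)=0$.

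## 4. Nonvanishing

Fix $F=x_1^3+\dots+x_7^3$. Define

$$A(y)=\Phi(F,\dots,F,y^3),\qquad E_s(G)=\Phi(G,\dots,G,x_s^3),\qquad B_s(y)=(dE_s)_F(y^3).$$

By the product rule, the derivative $D(y)=dP_F(y^3)$ is

$$D=A+B_1+\dots+B_7.\tag{3}$$

The only calculation we need is the following, proved in §5.

**Lemma 3.** $A=17280\,J=2^7\cdot3^3\cdot5\,J$.

Since $P$ vanishes on sums of seven cubes, varying one summand of $F$ shows that $D$ is singular at every $x_r$. By Lemma 1, $E_s$ vanishes on every sum of seven cubes one of which is $x_s^3$. Varying the other six summands shows that $B_s$ is singular at $x_r$ for $r\ne s$. Now every term of (3) other than $B_s$ is singular at $x_s$, so $B_s$ is too.

Each bracket in $y,x_1,\dots,x_7$ is linear in $t$ with coefficients in $\mathbb Z[y]$, and $B_s$ is a sum of products of nine such brackets. Lemma 2 gives $B_s=\beta_sJ$ with $\beta_s\in\mathbb Z$.

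A permutation $\pi$ of the seven pairs $(t_r,y_r)$ sends each bracket to $\operatorname{sgn}\pi$ times the bracket in which every $x_r$ is replaced by $x_{\pi(r)}$. It therefore sends $B_s$ to $(\operatorname{sgn}\pi)^9B_{\pi(s)}$. It sends $J$ to $(\operatorname{sgn}\pi)J$. So all the $\beta_s$ equal one integer $\beta$, and

$$D=(17280+7\beta)\,J.$$

Since $7\nmid17280$, we have $D\neq0$. Hence **$P\ne0$.**

## 5. Proof of Lemma 3

For indices $u,v,w$, put

$$[uv]=t_v-t_u,\qquad\Delta(uvw)=[uv][uw][vw],\qquad\langle uvw\rangle=y_u[vw]+y_v[wu]+y_w[uv].$$

Thus $[uv]$ and $\langle uvw\rangle$ are the maximal minors of $(\mathbf 1,t)$ and $(\mathbf 1,t,y)$. For a permutation $r=(r_1,\dots,r_7)$ of $1,\dots,7$, the definition of the volume form gives

$$(x_{r_1}\cdots x_{r_5})=\operatorname{sgn}(r)\,[r_6r_7],\qquad(y\,x_{r_1}\cdots x_{r_4})=\operatorname{sgn}(r)\,\langle r_5r_6r_7\rangle.\tag{4}$$

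Let $\operatorname{Alt}_{uvw}$ be the signed sum over the six permutations of $u,v,w$. We use three identities:

$$\operatorname{Alt}_{uvw}\,[uv][uw][wr][vs]=-3\,\Delta(uvw)[rs],\tag{5}$$

$$\operatorname{Alt}_{uvw}\,[uv][ru][rv][ws]^2=2\,\Delta(uvw)[rs]^2,\tag{6}$$

$$\operatorname{Alt}_{uvw}\,[ur][us][vw][wr][sv]=\Delta(uvw)[rs]^2.\tag{7}$$

Each left side is alternating in $t_u,t_v,t_w$ and at most quadratic in each of them. It is therefore $\Delta(uvw)$ times a polynomial in $t_r,t_s$. That polynomial is homogeneous and translation invariant, so it is a constant times a power of $[rs]$. To find the constant, set $t_r=0$ and take the leading coefficient in $t_s$. The three products become

$$-t_w(t_v-t_u)(t_w-t_u),\qquad t_ut_v(t_v-t_u),\qquad -t_ut_w(t_w-t_v).$$

Since $\operatorname{Alt}_{uvw}t_vt_w^2=\Delta(uvw)$, the constants are $-3$, $2$ and $1$.

For an expression $X$ in seven indices $a,e,g,l,m,p,q$, write

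$$\operatorname{Alt}X=\sum\operatorname{sgn}(a,e,g,l,m,p,q)\,X,$$

summed over all permutations of $1,\dots,7$. Write $X\sim Y$ if $\operatorname{Alt}X=\operatorname{Alt}Y$.

### Step 1. Reduction to one product

In the expansion of $A$, the letter $o$ equals $y$ and every other letter equals some $x_r$. We identify each of these letters with its index $r$.

In a nonzero term, each of the first two sets in (2) uses all seven indices, and $l\ne m$. Let $p,q$ be the two indices outside $\{a,e,g,l,m\}$. We sum over both orders of $p,q$ and divide by 2. Then

$$\{b,c,d\}=\{m,p,q\},\qquad\{f,h,i\}=\{l,p,q\},\qquad\{j,k,n\}=\{a,e,g\}.$$

The last equality follows from Lemma 1, because $l,m,p,q$ are already used twice each. By (4), the first five brackets of (1) have product

$$\operatorname{sgn}(a,e,g,l,m,p,q)\,[gl][ae][em][ag][pq].$$

Regard $L_{uv}(r)=\langle ruv\rangle$ as a linear form in the vector $(1,t_r,y_r)$. Put $L^*_{uv}=L_{u'v'}$, where $(u,v,u',v')$ is an even permutation of $(l,m,p,q)$. By (4), the last four brackets of (1) have product

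$$[pq]\,L^*_{bf}(n)\,L^*_{ch}(k)\,L^*_{di}(j),$$

since each of the four carries the same sign $\operatorname{sgn}(j,k,n,l,m,p,q)$.

For linear forms $L,L',L''$, the sum of $L(n)L'(k)L''(j)$ over the six orderings $(j,k,n)$ of $\{a,e,g\}$ is symmetric and trilinear. It is thus a linear function of the cubic $LL'L''$, which we denote by $\lambda(LL'L'')$.

As $b\ne f$, $c\ne h$ and $d\ne i$, the set of ordered pairs $\{bf,ch,di\}$ is one of

$$\{ml,pq,qp\},\qquad\{mp,pq,ql\},\qquad\{mq,qp,pl\}.$$

Each set occurs in six orders. The three corresponding cubics $L^*_{bf}L^*_{ch}L^*_{di}$ add up to

$$L_{lm}\big(L_{lm}L_{pq}-L_{lq}L_{mp}+L_{lp}L_{mq}\big)=2L_{pq}L_{lm}^2,$$

by the Plücker relation $L_{lp}L_{mq}-L_{lq}L_{mp}=L_{lm}L_{pq}$. Therefore

$$A=\tfrac12\cdot6\cdot2\cdot\operatorname{Alt}\Big([ae][ag][gl][em]\,[pq]^2\,\lambda(L_{pq}L_{lm}^2)\Big).$$

The factor $\lambda(L_{pq}L_{lm}^2)$ is symmetric in $a,e,g$. So (5) lets us replace $[ae][ag][gl][em]$ by $-\frac12\Delta(aeg)[lm]$. The six terms of $\lambda$ then contribute equally, and

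$$A=-18\operatorname{Alt}M,\qquad M=\Delta(aeg)\,[lm][pq]^2\,\langle apq\rangle\langle elm\rangle\langle glm\rangle.\tag{8}$$

### Step 2. Evaluation of that product

Put

$$z_r=\langle rlm\rangle=y_r[lm]+y_l[mr]+y_m[rl].\tag{9}$$

The vector $z$ differs from $[lm]\,y$ by a combination of $\mathbf 1$ and $t$. Hence $[lm]\langle apq\rangle=z_a[pq]+z_p[qa]+z_q[ap]$, and

$$M=\Delta(aeg)[pq]^2z_ez_g\big(z_a[pq]+z_p[qa]+z_q[ap]\big).$$

The last two summands are equivalent, by exchanging $p$ and $q$. Apply (6) with $(u,v,w,r,s)=(e,g,p,a,q)$, and then exchange $a$ and $p$:

$$\Delta(aeg)[pq]^2[qa]\,z_ez_gz_p\ \sim\ -\tfrac13\Delta(peg)[aq]^3z_pz_ez_g\ \sim\ \tfrac13\Delta(aeg)[pq]^3z_az_ez_g.\tag{10}$$

Consequently

$$M\sim\tfrac53M',\qquad M'=\Delta(aeg)[pq]^3z_az_ez_g.$$

Now expand $M'$ using (9). A term containing $y_l^2$ or $y_m^2$ involves at most two of the $y_r$. In each of its monomials, the other five indices occur only through powers of $t_r$ with exponents in $\{0,1,2,3\}$. Two of these exponents agree, so the term is killed by $\operatorname{Alt}$.

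The remaining terms are of three kinds. Terms of the same kind are equivalent, because $M'$ is alternating in $a,e,g$ and in $l,m$.

- There is one term $N=\Delta(aeg)[pq]^3[lm]^3\,y_ay_ey_g$.
- There are six terms like $\Delta(aeg)[pq]^3[lm]^2[ma]\,y_ey_gy_l$. Each is $\sim\frac13N$, by the calculation (10) with $y,l,m$ in place of $z,p,q$.
- There are six terms like $\Delta(aeg)[pq]^3[lm][me][gl]\,y_ay_ly_m$. By (7) with $(u,v,w,r,s)=(a,l,m,e,g)$, each is $\sim\frac16\Delta(alm)[pq]^3[eg]^3y_ay_ly_m\sim\frac16N$.

Thus $M'\sim(1+2+1)N=4N$.

Finally, in $N$ we may replace $\Delta(aeg)$ by $6t_et_g^2$. We may also replace $[lm]^3[pq]^3$ by $4(t_m^3-3t_lt_m^2)(t_q^3-3t_pt_q^2)$, in which only the two cross terms survive alternation. This gives

$$N\sim-144\;y_a\cdot y_et_e\cdot y_gt_g^2\cdot t_m\,t_p^2\,t_q^3,$$

so $\operatorname{Alt}N=-144J$. With (8), we obtain

$$A=(-18)\cdot\tfrac53\cdot4\cdot(-144)\,J=17280\,J.\qquad∎$$

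## 6. End of the proof

**$P$ is irreducible.** The polynomial $P$ is $SL(V)$-invariant. This group is connected and has no nontrivial characters, so each irreducible factor of $P$ is a homogeneous invariant. The scalar fifth roots of unity lie in $SL(V)$, so the degree of each factor is a multiple of 5.

If $P$ were reducible, it would therefore have an invariant factor $Q$ of degree 5. Consider its polarization $\widetilde Q(v_1^3,\dots,v_5^3)$. This is an $SL(V)$-invariant form of degree 15 in the square matrix $(v_1,\dots,v_5)$, hence a multiple of $(v_1\cdots v_5)^3$. It is then both symmetric and alternating in the $v_r$, so it is zero. Since cubes span $\mathrm{Sym}^3V$, we get $Q=0$, a contradiction.

**$\Sigma$ has dimension at least 34.** The differential of $(v_1,\dots,v_7)\mapsto\sum v_r^3$ at $(x_1,\dots,x_7)$ has image $\sum x_r^2V$. The annihilator of this image is the space of cubics singular at all the $x_r$, which is one-dimensional by Lemma 2. So the differential has rank 34.

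By §2, the closed set $\Sigma$ lies in $\{P=0\}$, which is an irreducible variety of dimension 34. The two are therefore equal, and the Theorem is proved. ∎

**Remark (not used above).** The Theorem also determines $D$ exactly. By §4, $dP_F=\kappa\,\Phi(F,\dots,F,\cdot)$ at our $F$, with $\kappa$ a rational number. By Lemma 1, both sides are homogeneous of degree 6 in each $x_r$. Up to rescaling and a linear isomorphism, seven general vectors have the form used in §3, so the identity holds on all of $\Sigma$. It has degree $14<15$ in $F$, so it holds everywhere. Euler's formula gives $\kappa=15$, that is, $D=259200\,J$.

With this normalization, a hand evaluation (omitted here) at the test cubic of [AIR, §3] gives $|P|=36\cdot57600$, whereas $32\cdot57600$ is reported there. Their argument needs only that this number is nonzero.
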